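\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=2cm]{geometry}
\usepackage{enumitem}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\dlin}{d^{\mathrm{lin}}}
\setlist[enumerate]{label=(\roman*)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\title{A short proof of the logarithmic bound for linear graph codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear graph code is a set of graphs on $n$ labeled vertices that is closed under symmetric differences. Versteegen proved that if such a code avoids a fixed graph $H$ with an even number of edges, then it has $O(2^{\binom n2}/\log n)$ elements, where the implied constant is absolute once $n$ is large. His proof rests on a Ramsey theorem of Fox and Sudakov and on dependent random choice. We give a short, self-contained proof that needs neither, and obtain the constant $34$.
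\end{abstract}

\maketitle

\section{Introduction}

Identify each graph on $[n]$ with the indicator vector of its edge set. This turns the graphs on $[n]$ into a vector space $\F_2^{K_n}$, whose subspaces are called \emph{linear graph codes}. Alon \cite{Alon} asked how large such a code can be if none of its elements is a \emph{copy} of a given graph $H$, that is, the image of an embedding of $H$ into $K_n$. We write $\dlin_H(n)$ for the largest density $|\calC|/2^{\binom n2}$ of a linear graph code $\calC$ with this property. The question is of interest only when the number of edges of $H$ is positive and even, since the graphs with an even number of edges form a code of density $1/2$.

Alon translated this into a coloring problem. A subgraph of an edge-colored $K_n$ is \emph{even-chromatic} if it has an even number of edges of each color. Let $r_H(n)$ be the least $r$ such that some edge coloring of $K_n$ with at most $r$ colors (an \emph{$r$-coloring}) has no even-chromatic copy of $H$. Given a linear graph code $\calC$, color each edge by its coset in $\F_2^{K_n}/\calC$. This takes at most $2^{\binom n2}/|\calC|$ colors, and every even-chromatic subgraph lies in $\calC$. Hence
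\begin{equation}\label{eq:codes}
\dlin_H(n)\leq \frac{1}{r_H(n)}.
\end{equation}

A monochromatic copy of a graph with an even number of edges is even-chromatic, so the standard bound on multicolor Ramsey numbers gives $r_H(n)=\Omega(\log n/\log\log n)$, as noted in \cite{Alon}.\footnote{Logarithms are natural unless a base is shown, and $v(H)$ is the number of vertices of $H$.} Versteegen \cite[Theorem 1.3]{Versteegen} improved this to $r_H(n)\geq c\log n$ for large $n$, with $c>0$ independent of $H$. As far as we know, no better order of magnitude has been established since; see \cite{Zhang} for a recent account. The purpose of this article is to give a simpler proof of Versteegen's theorem, in the following explicit form.

\begin{theorem}\label{thm:main}
Let $H$ be a graph with a positive even number of edges. If $n$ is sufficiently large in terms of $H$, then
\[
r_H(n)\geq \frac{\log n}{34}\qquad\text{and}\qquad \dlin_H(n)\leq \frac{34}{\log n}.
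\]
\end{theorem}

The difficulty lies in the case $H=K_4$. For this case, Versteegen invokes a theorem of Fox and Sudakov \cite{FS}, which builds on work of Kostochka and Mubayi \cite{KM}: if $r>2^{100}$ and $n\geq 2^{2000r}$, then every $r$-coloring of $K_n$ contains a monochromatic $4$-cycle whose two diagonals have equal colors. Its proof combines dependent random choice with a two-parameter recursion that runs over iterated logarithmic scales. We prove the statement we need directly.

\begin{proposition}\label{prop:K4}
If $n\geq 2^{48r}$, then every $r$-coloring of $K_n$ has an even-chromatic copy of $K_4$.
\end{proposition}

We keep two ideas from \cite{FS}. One is to exclude smaller and smaller rainbow subgraphs, and the other is that the colors of a rainbow subgraph cannot reappear in a suitable common neighborhood of it. The simplification comes from not asking for this neighborhood to be monochromatic. Four distinct vertices $x,y,z,w$ span an even-chromatic $K_4$ under a coloring $\chi$ as soon as
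\begin{equation}\label{eq:pattern}
\chi(xy)=\chi(zw),\qquad \chi(xz)=\chi(xw),\qquad \chi(yz)=\chi(yw).
\end{equation}
So it is enough to sort vertices by the colors that they send to a set $S$. This replaces dependent random choice, and it allows us to eliminate all rainbow subgraphs of a given size in a single step.

To pass from $K_4$ to other graphs, Versteegen applies dependent random choice a second time, together with an explicit coloring that bounds $r_{K_4}(n)$ from above. Here, too, sorting vertices is enough.

\begin{proposition}\label{prop:reduction}
Suppose that every $r$-coloring of $K_m$ has an even-chromatic copy of $K_4$. If $H$ has an even number of edges and $n\geq (2r^4)^{v(H)}m$, then every $r$-coloring of $K_n$ has an even-chromatic copy of $H$.
\end{proposition}

We prove Proposition~\ref{prop:K4} in Section~\ref{sec:rainbow}, and Proposition~\ref{prop:reduction} and Theorem~\ref{thm:main} in Section~\ref{sec:general}. These two sections use no outside results. Section~\ref{sec:remarks} contains a further consequence and a question.

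\section{Rainbow subgraphs}\label{sec:rainbow}

A subgraph is \emph{rainbow} if its edges have distinct colors, and a matrix is \emph{rainbow} if its entries are distinct. Our first lemma limits the number of classes that arise when we sort vertices. Its proof adapts the familiar fact that a coloring without rainbow cliques has a color that is popular at some vertex (see \cite[Lemma 2.1]{FS}).

\begin{lemma}\label{lem:rows}
Let $t\geq 2$, and let $M$ be a matrix with $s$ columns and entries in $[r]$. If $M$ has no rainbow $t\times t$ submatrix, then it has at most $\binom{r+s-1}{s}t^{4s}$ distinct rows.
\end{lemma}

\begin{proof}
There are $\binom{r+s-1}{s}$ possibilities for the multiset of entries of a row. It therefore suffices to show that if the rows of $M$ are distinct rearrangements of one multiset, then there are at most $t^{4s}$ of them. We use induction on $s$, the case $s=0$ being trivial.

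We claim that some value $c$ fills at least a $t^{-4}$ fraction of some column. Choose row indices $a_1,\ldots,a_t$ and column indices $b_1,\ldots,b_t$ independently and uniformly at random. The $t^2$ values $M(a_i,b_j)$ are never all distinct, because either an index is repeated or they form a $t\times t$ submatrix. By the union bound, there are $(i,j)\neq(k,l)$ with
\[
\mathbb{P}\bigl(M(a_i,b_j)=M(a_k,b_l)\bigr)\geq t^{-4}.
\]
If $i\neq k$, fix all indices except $a_i$ so that this inequality still holds. Then $c=M(a_k,b_l)$ fills at least a $t^{-4}$ fraction of column $b_j$. If $i=k$, then $j\neq l$, and fixing all indices except $b_j$ gives a value $c$ that fills at least a $t^{-4}$ fraction of some row. As the rows are rearrangements of each other, $c$ fills at least this fraction of the whole matrix, and hence of some column. This proves the claim.

Keep only the rows that have $c$ in this column, and delete the column. The resulting rows are again distinct rearrangements of one multiset, so by induction there are at most $t^{4(s-1)}$ of them. Thus $M$ has at most $t^{4s}$ rows.
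\end{proof}

Call a set of vertices in an edge-colored $K_n$ \emph{$t$-free} if it contains no rainbow copy of $K_{t,t}$. A single edge is rainbow, so a $1$-free set has at most one vertex.

\begin{lemma}\label{lem:halving}
Let $\chi$ be an $r$-coloring of $K_n$ with no even-chromatic $K_4$, and let $t\geq 1$. Then every $2t$-free set $U$ can be partitioned into at most $(2t)^{12r/t}$ sets that are $t$-free.
\end{lemma}

\begin{proof}
Take a maximal family of rainbow copies of $K_{t,t}$ in $U$ no two of which share a color, and let $S$ be the union of their vertex sets. There are at most $r/t^2$ copies, so $s=|S|\leq 2r/t$. Split $S$ into singletons, and split $U\setminus S$ into classes by putting $z$ and $w$ together if $\chi(xz)=\chi(xw)$ for all $x\in S$.

Every class is $t$-free. Indeed, a rainbow $K_{t,t}$ inside a class would, by maximality, have an edge $zw$ of the same color as some edge $xy$ inside $S$, and then $x,y,z,w$ would satisfy \eqref{eq:pattern}.

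The classes correspond to the distinct rows of the matrix $(\chi(zx))_{z\in U\setminus S,\,x\in S}$, which has no rainbow $2t\times 2t$ submatrix because $U$ is $2t$-free. By Lemma~\ref{lem:rows}, the total number of parts is at most
\[
s+\binom{r+s-1}{s}(2t)^{4s}\leq \binom{r+s}{s}(2t)^{4s},
\]
where we used $\binom{r+s}{s}-\binom{r+s-1}{s}=\binom{r+s-1}{r}\geq s$. The binomial theorem gives
\[
\binom{r+s}{s}\leq t^s(1+1/t)^{r+s}\leq (2t)^se^{r/t}.
\]
Since $s\leq 2r/t$ and $e<(2t)^2$, there are at most $(2t)^{5s}e^{r/t}\leq (2t)^{12r/t}$ parts.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K4}]
Suppose that an $r$-coloring of $K_n$ has no even-chromatic $K_4$. Choose $\ell$ with $2^\ell>n$, so that $[n]$ is $2^\ell$-free. For $t=2^{\ell-1},\ldots,2,1$ in turn, apply Lemma~\ref{lem:halving} to every part obtained so far. The final parts are $1$-free and so have at most one vertex each. As $\sum_{k\geq 0}(k+1)/2^k=4$, we conclude that
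\[
n\leq \prod_{k=0}^{\ell-1}2^{12r(k+1)/2^k}<2^{48r}.\qedhere
\]
\end{proof}

\section{The general case}\label{sec:general}

We embed $H$ by repeatedly setting aside one, two or four of its vertices. The first two moves below are those behind Versteegen's even decompositions \cite{Versteegen}, and Ge, Xu and Zhang \cite{GXZ} used the first to pass from $K_4$ to $K_5$. As Janzer and Yip \cite{JY} point out, these two moves can get stuck only at a clique in which all degrees are odd. The third move deals with that case.

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
We use induction on $v(H)$, starting from the graph with no vertices. Let $v(H)\geq 1$ and fix an $r$-coloring of $K_n$. Since $m\geq 4$, we have $n\geq 8r^4$, so both $n-4$ and $n-r-1$ are at least $n/2$.

We will embed a non-empty set $A\subseteq V(H)$ and find a set $W$ of at least $n/(2r^4)$ other vertices with the following property: however $H-A$ is embedded into $W$, the edges of $H$ that meet $A$ form an even-chromatic subgraph. This is enough. Indeed, $H-A$ then has an even number of edges and $|W|\geq (2r^4)^{v(H-A)}m$, so by induction $W$ contains an even-chromatic copy of $H-A$, which completes an even-chromatic copy of $H$.

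\begin{enumerate}
\item Suppose that $H$ has a vertex $u$ of even degree. Let $A=\{u\}$, map $u$ to any vertex $x$, and let $W$ be a set of at least $(n-1)/r$ vertices joined to $x$ in one color.

\item Suppose that $H$ has non-adjacent vertices $u$ and $v$ of odd degree. Let $A=\{u,v\}$, so that an even number of edges meet $A$. Fix $r+1$ vertices of $K_n$. Every other vertex sends the same color to two of them. There are $r\binom{r+1}{2}\leq r^3$ choices for the color and the pair, so some pair $x,y$ is joined in a single color to a set $W$ of at least $(n-r-1)/r^3$ vertices. Map $u,v$ to $x,y$.

\item Otherwise, $H$ is complete and $v(H)$ is even. As $H$ has an even number of edges, $v(H)\geq 4$. Let $A$ be any four vertices of $H$, and map them to an even-chromatic $K_4$, which exists because $n\geq m$. Sort the other vertices by the ordered list of four colors that they send to this $K_4$, and let $W$ be a largest class, so that $|W|\geq (n-4)/r^4$. For each vertex of $A$, its $v(H)-4$ edges to $H-A$ will all have the same color, and $v(H)-4$ is even.
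\end{enumerate}
In each case, $|W|\geq n/(2r^4)$ and the required property holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=r_H(n)$. We may assume that $r\leq\log n$. Propositions~\ref{prop:K4} and~\ref{prop:reduction} give $n<(2r^4)^{v(H)}2^{48r}$, and hence
\[
\log n\leq (48\log 2)\,r+O_H(\log\log n).
\]
Since $48\log 2<34$, we have $r\geq(\log n)/34$ for large $n$. The bound on $\dlin_H(n)$ follows from \eqref{eq:codes}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Versteegen's reduction to $K_4$ states that $r_H(n)\geq r_{K_4}(ne^{-O(\log^{3/4}n)})$ whenever $H$ has an even number of edges \cite[Proposition 1.4]{Versteegen}. Proposition~\ref{prop:reduction} sharpens this to
\[
r_H(n)\geq r_{K_4}\bigl(ne^{-O(\sqrt{\log n})}\bigr).
\]
To see this, let $r=r_H(n)$. We may assume that $r\leq r_{K_4}(n)$, which is at most $\exp(O(\sqrt{\log n}))$ by \cite[Proposition 3.3]{Versteegen}. Then $m=\lfloor n/(2r^4)^{v(H)}\rfloor$ is at least $ne^{-O(\sqrt{\log n})}$, and Proposition~\ref{prop:reduction} shows that $r_{K_4}(m)\leq r$.

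The pattern \eqref{eq:pattern} may involve three colors, so our argument does not recover the copy of $K_4$ with at most two colors that Fox and Sudakov find. Nor have we addressed the polynomial lower bound on $r_H(n)$ for almost all $H$ with an even number of edges, which is a separate result of \cite{Versteegen} and was strengthened in \cite{JY}.

Finally, almost all of the loss in Proposition~\ref{prop:K4} occurs for small $t$. If we stop the iteration at a power of two $t\geq 2$, we obtain a partition into $\exp(O(r\log t/t))$ sets that are $t$-free. A positive answer to the following question would therefore imply that $r_H(n)/\log n\to\infty$ for every $H$ with an even number of edges.

\begin{question}
Fix $t$. If an $r$-coloring of $K_n$ has neither an even-chromatic $K_4$ nor a rainbow $K_{t,t}$, must $n\leq 2^{o(r)}$ as $r\to\infty$?
\end{question}

\begin{thebibliography}{9}

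\bibitem{Alon}
N. Alon, \emph{Graph-codes}, European J. Combin. \textbf{116} (2024), 103880.

\bibitem{FS}
J. Fox and B. Sudakov, \emph{Ramsey-type problem for an almost monochromatic $K_4$}, SIAM J. Discrete Math. \textbf{23}(1) (2008/09), 155--162.

\bibitem{GXZ}
G. Ge, Z. Xu and Y. Zhang, \emph{A new variant of the Erd\H{o}s--Gy\'arf\'as problem on $K_5$}, arXiv:2306.14682 (2023).

\bibitem{JY}
O. Janzer and F. Yip, \emph{The probability that a random graph is even-decomposable}, Random Structures Algorithms \textbf{67}(3) (2025), e70034.

\bibitem{KM}
A. Kostochka and D. Mubayi, \emph{When is an almost monochromatic $K_4$ guaranteed?}, Combin. Probab. Comput. \textbf{17}(6) (2008), 823--830.

\bibitem{Versteegen}
L. Versteegen, \emph{Upper bounds for linear graph codes}, Random Structures Algorithms \textbf{66}(1) (2025), e21263. Statement numbers refer to arXiv:2310.19891.

\bibitem{Zhang}
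Y. Zhang, \emph{A subpolynomial bound for the odd-Ramsey numbers of cliques}, arXiv:2612.11800 (2026).

\end{thebibliography}

\end{document}
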